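\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbf{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\thetas}{\theta^\star}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\btheta}{\bar{\theta}}
\newcommand{\kIC}{\kappa_{\mathrm{IC}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\minimize}{minimize}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\relint}{relint}

\title{On a short proof of model selection consistency\\ for regularized M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

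\begin{document}
\maketitle

\begin{abstract}
A regularized M-estimator is model selection consistent when it lands in the low-dimensional subspace that contains the true parameter. Lee, Sun and Taylor gave deterministic conditions for this, for smooth convex losses and geometrically decomposable penalties, by constructing a primal-dual witness. We derive their theorem, with the same constants, from one inequality: near the best point of the model subspace, projecting onto the subspace in the Hessian inner product lowers the objective. The proof uses no optimality conditions and no dual solutions. We also make explicit two conditions that the original proof uses tacitly, and show by example that the theorem is false without either of them.
\end{abstract}

\section{Introduction}

Nonsmooth penalties are popular because they produce estimates with exact structure, such as vanishing coordinates, groups or differences. Such structure is described by a \emph{model subspace} $M\subset\reals^p$ that contains the unknown parameter $\thetas$. Given a smooth convex loss $\ell$ and a penalty $\rho$, we want to know when the solution of
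\begin{equation}
\minimize_{\theta\in\reals^p}\ F(\theta):=\ell(\theta)+\lambda\rho(\theta)
\label{eq:problem}
\end{equation}
is unique, close to $\thetas$, and in $M$. The main result of \citet[Theorem 3.4]{lee} answers this question for a large class of penalties. We reprove it by comparing $F$ at a point with $F$ at a projection of that point onto $M$.

After fixing notation and reviewing earlier proofs, we recall the class of penalties in Section~\ref{sec:penalties}. Section~\ref{sec:main} contains the theorem, its proof, and a counterexample that explains two details of the statement. Section~\ref{sec:examples} shows that these details cost nothing in the standard applications. Two routine lemmas are proved in the appendices.

\subsection{Notation}

We write $P_S$ for the orthogonal projector onto a subspace $S$, $\Id$ for the identity matrix, $X^\dagger$ for the pseudoinverse of $X$, and $B_2$ for the closed Euclidean unit ball. The dual of a norm $\varrho$ is $\varrho^*(z)=\sup_{\varrho(\theta)\le1}z^T\theta$.

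\subsection{Proofs of model selection consistency}

For the lasso, the relevant condition on the design is the \emph{irrepresentability} of \citet{zhao} and \citet{meinshausen}; closely related conditions appear in \citet{fuchs} and \citet{tropp04}. The usual way to exploit it is the \emph{primal-dual witness} method of \citet{wainwright}. One solves the problem on $M$, extracts a dual vector from the optimality conditions, checks that this vector is strictly feasible, and shows that strict feasibility confines every solution to $M$. This is the route of \citet{lee}. Dual certificates also underlie the results of \citet{li} for the $\ell_1$ penalty with general losses, and those of \citet{vaiter15,vaiter18} for least squares with partly smooth penalties.

The closest precedent for our argument is due to Tropp. In his analysis of basis pursuit, \citet{tropp04} observes that re-expressing a coefficient vector in terms of the active predictors reduces its $\ell_1$ norm, and \citet{tropp06a,tropp06b} uses primal comparisons of this kind for penalized least squares. The idea of comparing a point with its projection comes from there. Similarly, \citet[Lemmas 6.1 and 6.2]{vandegeer} treat the lasso by pairing its optimality conditions with the residual of this projection, and \citet{hejny} express irrepresentability through a projection in the geometry of the covariance matrix.

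These projection arguments concern quadratic losses. What we add is a comparison that works for every smooth convex loss and every geometrically decomposable penalty. It is obtained by linearizing at the \emph{projected} point, and it is needed only in an arbitrarily small neighborhood of one point. The two Taylor estimates that accompany it (Lemma~\ref{lem:taylor}) are standard. They are also used by \citet{lee}; see \citet{negahban} for the general role of restricted strong convexity.

\section{Geometrically decomposable penalties}
\label{sec:penalties}

The support function of a set $K\subset\reals^p$ is $h_K(\theta)=\sup_{z\in K}z^T\theta$. If $K$ is nonempty, compact and convex, the supremum is attained, and the maximizers form the subdifferential $\partial h_K(\theta)$. If $E$ is a subspace, $h_{E^\perp}$ is $0$ on $E$ and $+\infty$ elsewhere.

\begin{definition}[\citealp{lee}]
A penalty is \emph{geometrically decomposable} if $\rho=h_A+h_I+h_{E^\perp}$, where $E\subset\reals^p$ is a subspace, $A$ and $I$ are nonempty compact convex sets, and $0\in\relint(I)$. Its model subspace is $M=E\cap\linspan(I)^\perp$.
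\end{definition}

Because $I$ contains a neighborhood of the origin in $\linspan(I)$, the function $h_I$ is nonnegative and vanishes exactly on $\linspan(I)^\perp$. Thus
\begin{equation}
M=\{\theta\in E\mid h_I(\theta)=0\}.
\label{eq:M}
\end{equation}
Vectors $w$ in $M^\perp=\linspan(I)+E^\perp$ are measured by the gauge
\[
V(w)=\inf\{t\ge0\mid w\in tI+E^\perp\},
\]
which is the function $V$ of \citet{lee}. If $w\in tI+E^\perp$ and $\theta\in E$, then $w^T\theta\le t\,h_I(\theta)$. Taking the infimum over $t$ gives
\begin{equation}
w^T\theta\le V(w)\,h_I(\theta)\qquad\text{for all }w\in M^\perp,\ \theta\in E.
\label{eq:holder}
\end{equation}

\section{Main results}
\label{sec:main}

\subsection{Problem setup}

We study \eqref{eq:problem} when $\rho$ is geometrically decomposable, $\thetas\in M$, and $\ell$ is convex and twice continuously differentiable on $\reals^p$.\footnote{The proofs are unchanged if $\ell$ is a lower semicontinuous convex function that is finite and smooth only on an open set containing the set $C$ below. The reason is that \eqref{eq:descent} is used only near a point of $C\cap M$.} Put $W=\nabla\ell(\thetas)$ and $Q=\nabla^2\ell(\thetas)$, and define the remainder $R$ by
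\begin{equation}
\nabla\ell(x)=W+Q(x-\thetas)+R(x).
\label{eq:expansion}
\end{equation}

\subsubsection{Sparse linear regression}

The lasso shows the mechanism. Here $\ell(\theta)=\frac1{2n}\norm{y-X\theta}_2^2$ and $E=\reals^p$. If $\cS$ is the support of $\thetas$, then $h_A(\theta)=\norm{\theta_\cS}_1$ and $h_I(\theta)=\norm{\theta_{\cS^c}}_1$. Replace each inactive predictor by its least squares fit on the active ones. This sends $\theta=(\theta_\cS,\theta_{\cS^c})$ to
\[
\Pi\theta=\bigl(\theta_\cS+X_\cS^\dagger X_{\cS^c}\theta_{\cS^c},\,0\bigr)\in M.
\]
Irrepresentability with margin $\tau$ says that $X_\cS^\dagger X_{\cS^c}$ has $\ell_1$ operator norm less than $1-\tau$, so
\[
\norm{\Pi\theta}_1\le\norm{\theta}_1-\tau\norm{\theta_{\cS^c}}_1.
\]
When $y=X\thetas$, Pythagoras' theorem shows that $\Pi$ does not increase the loss. Hence no point outside $M$ is optimal. In general, noise and curvature can make the loss go up, and we must check that the saving in the penalty pays for this.

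\subsection{The main result}

The first two assumptions are those of \citet{lee}.

\begin{assumption}[Restricted strong convexity]
\label{asu:rsc}
There are a convex set $C\ni\thetas$ and constants $m>0$ and $0\le L<\infty$ such that
\begin{align*}
\Delta^T\nabla^2\ell(\theta)\Delta&\ge m\norm{\Delta}_2^2&&\text{for }\theta\in C\cap M,\ \Delta\in(C\cap M)-(C\cap M),\\
\norm{\nabla^2\ell(\theta)-Q}_2&\le L\norm{\theta-\thetas}_2&&\text{for }\theta\in C.
\end{align*}
\end{assumption}

\begin{assumption}[Irrepresentability]
\label{asu:irr}
Let $G=P_{M^\perp}\bigl(QP_M(P_MQP_M)^\dagger P_M-\Id\bigr)$. For some $\tau\in(0,1)$,
\[
\sup\{V(Gz)\mid z\in\partial h_A(x),\ x\in M\}<1-\tau.
\]
\end{assumption}

Assumption~\ref{asu:rsc} is vacuous for $C=\{\thetas\}$, so something must ensure that $C$ is large enough. \citet{lee} use the following condition in the proof of their Lemma 3.5, although their theorem does not list it. It is automatic when $C=\reals^p$, and Lemma~\ref{lem:localization} gives a simple test for other sets.

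\begin{assumption}[Localization]
\label{asu:loc}
The minimum of $F$ over $M$ is attained, and all the minimizers lie in $C$.
\end{assumption}

Fix any norm $\varrho$ on $\reals^p$. The compatibility constants are
\[
\kappa_\rho=\sup_{B_2\cap M}\rho,\qquad
\kappa_\varrho=\sup_{B_2\cap M}\varrho,\qquad
\kappa_{\varrho^*}=\sup_{B_2}\varrho^*,\qquad
\kIC=\sup_{\varrho^*(z)\le1}V(Gz).
\]
They serve only as upper bounds, so each may be replaced by a larger number; in particular we take $\kIC>0$. \citet{lee} define $\kappa_{\varrho^*}$ as a supremum over $B_2\cap M$, but the proof of their Lemma 3.7 applies it to a remainder that need not lie in $M$. The definition above is the one that their proof uses. Finally, let
\[
\kappa=\kappa_\rho+\frac\tau4\frac{\kappa_\varrho}{\kIC},\qquad r=\frac{2\kappa\lambda}{m}.
\]

\begin{theorem}[\citealp{lee}]
\label{thm:main}
Suppose Assumptions \ref{asu:rsc}, \ref{asu:irr} and \ref{asu:loc} hold, and
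\begin{equation}
\frac{4\kIC}{\tau}\varrho^*(W)<\lambda<\frac{m^2}{2L}\,(2\kappa)^{-2}\frac{\tau}{\kappa_{\varrho^*}\kIC},
\label{eq:lambda}
\end{equation}
where the upper limit is $+\infty$ if $L\kappa=0$. Then \eqref{eq:problem} has exactly one solution $\htheta$, and it is
\begin{enumerate}
\item consistent: $\norm{\htheta-\thetas}_2\le r=\frac2m\bigl(\kappa_\rho+\frac\tau4\frac{\kappa_\varrho}{\kIC}\bigr)\lambda$,
\item model selection consistent: $\htheta\in M$.
\end{enumerate}
\end{theorem}

The two limits in \eqref{eq:lambda} say that the noise and the remainder each take less than a quarter of the margin $\tau\lambda$. Indeed, they rearrange to
\begin{equation}
\kIC\,\varrho^*(W)<\frac{\tau\lambda}4,\qquad
\kIC\,\kappa_{\varrho^*}\frac L2r^2<\frac{\tau\lambda}4.
\label{eq:budget}
\end{equation}

\begin{proof}
There are three steps:
\begin{enumerate}
\item Bound the change in $F$ caused by projecting onto $M$.
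\item Show that the bound is favorable at a minimizer of $F$ over $M$.
\item Conclude by continuity and convexity.
\end{enumerate}

\emph{Step 1.} Let $H=P_MQP_M$ and
\[
\Pi=\Id+G^T=P_M+P_MH^\dagger P_MQP_{M^\perp}.
\]
This matrix maps $\reals^p$ into $M$ and fixes every point of $M$. Since $H=(P_MQ^{1/2})(P_MQ^{1/2})^T$, the range of $H$ contains that of $P_MQ$. Hence $P_MQ\Pi=H+HH^\dagger P_MQP_{M^\perp}=P_MQ$. In other words, $\Pi$ is a $Q$-orthogonal projection onto $M$:
\begin{equation}
u^TQ(\Pi\theta-\theta)=0\qquad\text{for all }u\in M,\ \theta\in\reals^p.
\label{eq:orthogonal}
\end{equation}
Take $\theta\in E$, put $x=\Pi\theta$, and pick any $z\in\partial h_A(x)$. Then $h_I(x)=0$ and $x-\theta=G^T\theta$, so
\begin{align*}
F(x)-F(\theta)+\lambda h_I(\theta)
&\le\bigl(\nabla\ell(x)+\lambda z\bigr)^T(x-\theta)\\
&=\bigl(G(W+R(x))\bigr)^T\theta+\lambda(Gz)^T\theta\\
&\le\bigl[\kIC\,\varrho^*(W+R(x))+(1-\tau)\lambda\bigr]h_I(\theta).
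\end{align*}
The first line is the convexity of $\ell+\lambda h_A$. In the second, \eqref{eq:orthogonal} removes the term $Q(x-\thetas)$ of \eqref{eq:expansion}. The third applies \eqref{eq:holder} to each summand, followed by the definition of $\kIC$ and Assumption~\ref{asu:irr}. We have shown that
\begin{equation}
F(\theta)\ge F(\Pi\theta)+\bigl[\tau\lambda-\kIC\,\varrho^*(W+R(\Pi\theta))\bigr]h_I(\theta)\qquad\text{for all }\theta\in E.
\label{eq:descent}
\end{equation}

\emph{Step 2.} We use two consequences of Taylor's formula, proved in Appendix~\ref{app:main}.

\begin{lemma}
\label{lem:taylor}
Under Assumption~\ref{asu:rsc}, every $x=\thetas+\Delta\in C\cap M$ satisfies $\norm{R(x)}_2\le\frac L2\norm{\Delta}_2^2$ and
\begin{equation}
F(x)-F(\thetas)\ge\frac m2\norm{\Delta}_2^2-\bigl(\kappa_\rho\lambda+\kappa_\varrho\varrho^*(W)\bigr)\norm{\Delta}_2.
\label{eq:basic}
\end{equation}
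\end{lemma}

Let $\btheta\in C$ minimize $F$ over $M$. Then $F(\btheta)\le F(\thetas)$, and $\kappa_\rho\lambda+\kappa_\varrho\varrho^*(W)\le\kappa\lambda$ by \eqref{eq:budget}. The lemma gives $\norm{\btheta-\thetas}_2\le r$ and then $\norm{R(\btheta)}_2\le\frac L2r^2$. Adding the two inequalities in \eqref{eq:budget}, we get
\[
\kIC\,\varrho^*(W+R(\btheta))<\frac{\tau\lambda}2.
\]

\emph{Step 3.} Since $\Pi\btheta=\btheta$, the bracket in \eqref{eq:descent} exceeds $\tau\lambda/2$ at $\theta=\btheta$, and by continuity it does so nearby. Also $F(\Pi\theta)\ge F(\btheta)$, because $\Pi\theta\in M$. Therefore
\begin{equation}
F(\theta)\ge F(\btheta)+\frac{\tau\lambda}2h_I(\theta)
\label{eq:growth}
\end{equation}
for all $\theta\in E$ near $\btheta$. Along any ray in $E$ that starts at $\btheta$, the left side is convex, the right side is affine (as $h_I(\btheta+tv)=t\,h_I(v)$ for $t\ge0$), and the two agree at $\btheta$. So \eqref{eq:growth} holds on all of $E$.

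Thus $\btheta$ solves \eqref{eq:problem}, and by \eqref{eq:M} every solution lies in $M$. By Assumption~\ref{asu:loc}, every solution then lies in $C\cap M$, where $F$ is strictly convex by Assumption~\ref{asu:rsc}. Hence $\htheta=\btheta$ is the only solution.
\end{proof}

The proof gives a little more than the statement. First, \eqref{eq:growth} controls approximate solutions: if $F(\theta)\le F(\htheta)+\delta$, then $h_I(\theta)\le2\delta/(\tau\lambda)$. Second, the constants have slack. Strong convexity on the segment from $\btheta$ to $\thetas$ gives $F(\btheta)\le F(\thetas)-\frac m2\norm{\btheta-\thetas}_2^2$, so \eqref{eq:basic} yields $\norm{\btheta-\thetas}_2\le r/2$. The conclusions of the theorem need only a positive bracket in Step 3, for which $\kIC\kappa_{\varrho^*}\frac L2(r/2)^2<\frac34\tau\lambda$ suffices. The theorem therefore remains true with the error bound halved and the upper limit in \eqref{eq:lambda} multiplied by $12$.

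\subsection{Necessity of the two tacit conditions}
\label{sec:necessity}

One example shows that we can neither drop Assumption~\ref{asu:loc} nor compute $\kappa_{\varrho^*}$ on $M$. Let $E=\reals^2$, $A=[-1,1]\times\{0\}$ and $I=\{0\}\times[-\varepsilon,\varepsilon]$, so that $M$ is the first axis and $\rho(\theta)=|\theta_1|+\varepsilon|\theta_2|$. Take $\varrho=\rho$, $\thetas=(1,0)$, $\lambda=0.01$, and
\[
\ell(\theta)=\tfrac12\norm{\theta-\thetas}_2^2+\tfrac16s(\theta)^3,\qquad s(\theta)=\max\{0.995-\theta_1-\theta_2,\,0\}.
\]
Then $W=0$, $Q=\Id$, and $\nabla^2\ell(\theta)-Q$ is positive semidefinite with norm $2s(\theta)\le3\norm{\theta-\thetas}_2$. So Assumption~\ref{asu:rsc} holds on $\reals^2$ with $m=1$ and $L=3$. Since $G=-P_{M^\perp}$ vanishes on $A$, Assumption~\ref{asu:irr} holds with $\tau=\frac12$. We have $\kappa_\rho=\kappa_\varrho=\kIC=1$, and \eqref{eq:lambda} reads
\[
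0<\lambda<\frac{4m^2}{81L\kappa_{\varrho^*}}.
\]

The restriction of $F$ to $M$ is strongly convex, does not depend on $\varepsilon$, and has derivative $0.005>0$ at $\theta_1=0.995$. Its minimizer $\btheta$ therefore has $s(\btheta)>0$. The right derivative of $F$ in $\theta_2$ at $\btheta$ is $\lambda\varepsilon-\frac12s(\btheta)^2$. Fix $\varepsilon>0$ so small that this is negative. Then the solution $\htheta$ of \eqref{eq:problem} is not in $M$. Now consider three choices of $C$.
\begin{enumerate}
\item For $C=\reals^2$, all three assumptions hold. If $\kappa_{\varrho^*}$ were computed on $M$, it would equal $1$, and \eqref{eq:lambda} would hold because $0.01<4/243$.
\item The half-plane $C=\{s=0\}$ has $\thetas$ in its interior and allows every $L\ge0$. So \eqref{eq:lambda} can be met with either definition of $\kappa_{\varrho^*}$, and only Assumption~\ref{asu:loc} fails.
\item The segment $C$ from $\thetas$ to $\htheta$ meets $M$ only at $\thetas$ and allows every $m>0$. So it would not be enough to assume $\htheta\in C$ in place of Assumption~\ref{asu:loc}.
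\end{enumerate}
Conversely, if \eqref{eq:problem} has a unique solution and it lies in $C\cap M$, then Assumption~\ref{asu:loc} necessarily holds.

\section{Examples}
\label{sec:examples}

We now check that the two conditions are met in the settings to which \citet{lee} apply the theorem. The following test is proved in Appendix~\ref{app:examples}.

\begin{lemma}
\label{lem:localization}
Suppose Assumption~\ref{asu:rsc} and the lower bound in \eqref{eq:lambda} hold. If $C$ contains either the ball $(\thetas+rB_2)\cap M$ or the sublevel set $\{x\in M\mid F(x)\le F(\thetas)\}$, then Assumption~\ref{asu:loc} holds.
\end{lemma}

For the $\ell_1$ penalty, a hypothesis of the first kind appears explicitly in \citet[Theorem 5.1]{li}.

\subsection{Regularized least squares}

For the lasso and the generalized lasso, the loss is quadratic, $C=\reals^p$ and $L=0$. Lemma~\ref{lem:localization} applies, and $\kappa_{\varrho^*}$ plays no role. Moreover $R$ vanishes identically, so the bracket in \eqref{eq:descent} exceeds $\frac34\tau\lambda$ everywhere. Step 1 alone then shows that every solution lies in $M$, even without restricted strong convexity.

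\subsection{Exponential families}

For group-sparse maximum likelihood, \citet{lee} define $C$ by bounds on the group norm and the log-partition function. They derive these bounds from the inequality $F(\theta)\le F(\thetas)$ alone, so $C$ contains the sublevel set in Lemma~\ref{lem:localization}. Their norm $\varrho(\theta)=\sum_g\norm{\theta_g}_2$ dominates the Euclidean norm on all of $\reals^p$. Hence $\kappa_{\varrho^*}\le1$ under our definition, which is the bound they use.

\section{Conclusion}

Irrepresentability makes the $Q$-orthogonal projection onto the model subspace reduce the penalty, and the range of $\lambda$ ensures that the loss cannot offset the reduction. Inequality \eqref{eq:descent} records both facts. It replaces the optimality systems of the restricted and full problems, the formulas for the error and the dual vector, the splitting of that vector between $I$ and $E^\perp$, and the lemma that strict dual feasibility constrains all solutions. Of the original argument, only the restricted minimizer and the two Taylor estimates remain.

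\appendix

\section{Proof of the lemma in Section 3}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
The segment from $\thetas$ to $x$ lies in $C\cap M$. By the second part of Assumption~\ref{asu:rsc},
\[
\norm{R(x)}_2=\Bigl\|\int_0^1\bigl(\nabla^2\ell(\thetas+t\Delta)-Q\bigr)\Delta\,dt\Bigr\|_2\le\frac L2\norm{\Delta}_2^2.
\]
By the first part, $\ell(x)-\ell(\thetas)\ge W^T\Delta+\frac m2\norm{\Delta}_2^2$. Since $\pm\Delta\in M$ and $\rho$ is subadditive,
\[
W^T\Delta\ge-\kappa_\varrho\varrho^*(W)\norm{\Delta}_2,\qquad
\rho(x)-\rho(\thetas)\ge-\rho(-\Delta)\ge-\kappa_\rho\norm{\Delta}_2.
\]
Together these give \eqref{eq:basic}.
\end{proof}

\section{Proof of the lemma in Section 4}
\label{app:examples}

\begin{proof}[Proof of Lemma~\ref{lem:localization}]
The case $M=\{0\}$ is trivial. Otherwise $\kappa_\varrho>0$, so $\kappa_\rho\lambda+\kappa_\varrho\varrho^*(W)<\kappa\lambda=mr/2$. The set $S=\{x\in M\mid F(x)\le F(\thetas)\}$ is closed and convex and contains $\thetas$. A point of $S$ at distance exactly $r$ from $\thetas$ would lie in $C$ under either hypothesis, and would contradict \eqref{eq:basic}. By convexity, $S\subset\thetas+rB_2$. Thus $S$ is compact and, under either hypothesis, contained in $C$. It follows that $F$ attains its minimum over $M$, and that all the minimizers lie in $S\subset C$.
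\end{proof}

\end{document}
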